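\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pre}[2]{\medskip\noindent\textbf{#1}. \textit{#2}\medskip}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{A lower bound for the representation growth of linear groups}
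\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Lubotzky proved that the representation zeta function of an infinite finitely generated linear group has abscissa of convergence at least $1/15$. We raise this bound to $401/1640>0.2445$. More precisely, such a group has at least $c\,n^{401/1640}/\log n$ irreducible representations of dimension at most $n$, for every $n\ge2$ and over every algebraically closed coefficient field. The group may be linear in any characteristic. The exponent can be taken to be $1/4$ unless the Zariski closure involves only $E_8$ and large orthogonal groups, up to isogeny. The proof constructs representations of the local factors at a bounded level, uniformly in the residue field, and then sums over the places.
\end{abstract}
\maketitle

\section{Introduction}

For a group $\Gamma$, let $R_n(\Gamma)$ be the number of its irreducible complex representations of dimension at most $n$, and put
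$$\rho(\Gamma)=\limsup_{n\to\infty}\frac{\log R_n(\Gamma)}{\log n}.$$
When $R_n(\Gamma)$ is finite and unbounded, this is the abscissa of convergence of the representation zeta function $\sum_\sigma(\dim\sigma)^{-s}$.

In \cite{LL}, Larsen and Lubotzky found a gap in the possible values of $\rho$. If $U$ is a compact open subgroup of an isotropic simple group over a non-archimedean local field, then $\rho(U)\ge\frac1{15}$ \cite[Theorem 8.1]{LL}. From this they deduced that $\rho(\Gamma)\ge\frac1{15}$ for every finitely generated group $\Gamma$ with an infinite linear quotient \cite[Theorem 9.1]{LL}. They raised the problem of finding the greatest lower bound for linear groups, and pointed to $E_8$ as the first obstacle to a better constant \cite[\S11]{LL}.

Later work has mostly gone in other directions. For arithmetic groups in characteristic zero with the congruence subgroup property, $\rho$ is rational \cite{Av} and depends only on the root system \cite{AKOV2}. It has been computed in some cases of small rank; for instance $\rho(\SL_3(\Z))=1$ \cite{AKOV1}. There are also upper bounds independent of the rank \cite{AA,Bu}. The introduction of \cite{HS} surveys the local results. As far as we know, $\frac1{15}$ is still the best published lower bound for linear groups.

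Our main result improves it. For an algebraically closed field $E$, let $\hat R_n(\Gamma,E)$ be the number of irreducible representations of $\Gamma$ over $E$ with finite image and dimension at most $n$.

\pre{Theorem \ref{main}}{Let $\Gamma$ be a finitely generated group admitting a homomorphism $\varphi\colon\Gamma\to\GL_d(F)$ with infinite image, where $F$ is any field. For every algebraically closed field $E$ there is $c>0$ such that
$$\hat R_n(\Gamma,E)\ge c\,\frac{n^{401/1640}}{\log n}\qquad(n\ge2).$$
In particular, $\rho(\Gamma)\ge\frac{401}{1640}>0.2445$.}

Thus the bound holds for all $n$ rather than along a subsequence, and it applies to modular representations too. The constant comes from the root system $B_{20}$. For most types we can do a little better.

\pre{Theorem \ref{quarter}}{Suppose in addition that the identity component of the Zariski closure of $\varphi(\Gamma)$ has, over $\bar F$, a simple quotient whose root system is none of
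$$E_8,\qquad B_\ell\ (\ell\ge13),\qquad D_\ell\ (\ell\ge14),\qquad C_\ell\ (\ell\ge 13,\ \mathrm{char}\,F=2).$$
Then the exponent $\frac{401}{1640}$ can be replaced by $\frac14$.}

The method also gives a bound at a single place, which answers the call in \cite{LL} for a better estimate in type $E_8$.

\pre{Theorem \ref{local}}{Let $\G$ be a split, simply connected, almost simple group over a non-archimedean local field $K$, and let $U\subset\G(K)$ be a compact open subgroup. Then $\rho(U)\ge\frac9{37}$. In type $E_8$, $\rho(U)\ge\frac{32}{131}$.}

Since $\frac9{37}<\frac{401}{1640}$, Theorem \ref{main} does not follow from Theorem \ref{local}. We construct about $q^a$ representations of dimension at most $q^b$ at each split place with large residue field $\F_q$, where $a$ and $b$ depend only on the root system. Raising the level at one place gives the exponent $a/b$. Letting the place vary gives $(a+1)/b$.

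We do not prove that any of these constants is optimal. In particular, we have been unable to decide whether $\rho(\Gamma)\ge\frac14$ always holds; see \S6.

Several ingredients have a history. Larsen and Lubotzky count conjugacy classes of block matrices, and they suggest in \cite[\S11]{LL} that balls in the Bruhat--Tits building govern the growth. We follow this suggestion but count representations directly, by inducing linear characters of open subgroups, as in Lubotzky and Martin \cite{LM}. Our subgroups are intersections of Moy--Prasad subgroups \cite{MP} at two vertices of the building. The use of elliptic functionals to limit intertwining is borrowed from the construction of supercuspidal representations; see Howe \cite{Ho} and Reeder and Yu \cite{RY}. The reduction to global fields follows \cite[\S9]{LL}, with Pink's adelic theorem \cite{Pi} in place of his local one.

In \S2 we produce the elliptic functionals, and in \S3 the representations. The numbers $a$ and $b$ are chosen in \S4. Linear groups are treated in \S5, and \S6 lists some open problems.

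\bigskip\noindent{\bf Notations and Conventions}\medskip

Representations are finite dimensional and are counted up to isomorphism. Those of a profinite group are assumed to have open kernel. We write $x_+=\max(x,0)$.

Throughout, $\Phi$ is a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_r$, numbered as in Bourbaki, and Weyl group $W$. We denote by $\G$ the simply connected Chevalley group scheme of type $\Phi$, by $\delta$ its dimension, and by $\T$ its split maximal torus. The root subgroups are $x_\alpha$, the Lie algebra is $\g$, and $X_\alpha=dx_\alpha(1)$.

\section{Elliptic functionals}

We work with $\g^*$ rather than $\g$. As in Kac and Weisfeiler \cite{KW}, this avoids restrictions on the characteristic.

\begin{definition}
Let $F$ be a field. An element of $\g^*(F)$ is \emph{elliptic} if, for every proper parabolic $F$-subgroup $P$, it is non-zero on the Lie algebra $\mathfrak u_P$ of the unipotent radical of $P$.
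\end{definition}

Let $\bS$ be a maximal $F$-torus of $\G$, with Lie algebra $\s$. We identify $\s^*$ with the $r$-dimensional $F$-subspace of $\g^*$ consisting of the functionals that vanish on all root spaces of $\bS$ over $\bar F$. Call $\omega\in\s^*$ \emph{regular} if $\omega(H_\alpha)\ne0$ for every root $\alpha$ of $\bS$, where $H_\alpha=d\alpha^\vee(1)$. Since $\G$ is simply connected, each coroot belongs to a basis of the cocharacter lattice, so $H_\alpha\neq0$. Hence the non-regular elements of $\s^*(F)$ lie in at most $|\Phi|$ proper subspaces.

\begin{lemma}\label{regular}
Let $\omega\in\s^*(F)$ be regular. The identity component of its stabilizer in $\G(\bar F)$ is $\bS(\bar F)$. If $\bS$ is anisotropic over $F$, then $\omega$ is elliptic.
\end{lemma}

\begin{proof}
Over $\bar F$, consider the form $B(X,Y)=\omega([X,Y])$. It vanishes on $\s\times\g$, and it pairs the root spaces of $\alpha$ and $\beta$ non-trivially if and only if $\beta=-\alpha$. So its radical is $\s$. The radical contains the Lie algebra of the stabilizer, which proves the first assertion.

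Fix a conjugacy class of proper parabolic subgroups. The members $P$ on whose $\mathfrak u_P$ the functional $\omega$ vanishes form a closed $\bS$-stable subset $Z$ of the corresponding flag variety. It is the zero set of a section of the vector bundle with fibers $\mathfrak u_P^*$. At an $\bS$-fixed point, that is, at a parabolic $P\supset\bS$, the derivative of this section is, up to sign, the map $\g/\mathrm{Lie}(P)\to\mathfrak u_P^*$ induced by $B$. This map is bijective, so the fixed points are isolated in $Z$. By Borel's fixed point theorem, every irreducible component of $Z$ contains a fixed point. Therefore every $P\in Z$ contains $\bS$.

If such a $P$ is defined over $F$, the sum of the roots of $\bS$ in $\mathfrak u_P$ is a non-trivial character of $\bS$ defined over $F$. This is impossible when $\bS$ is anisotropic.
\end{proof}

\begin{lemma}\label{exist}
\begin{enumerate}
\item[(i)] There is $c_0>0$, depending only on $\Phi$, such that $\g^*(\F_q)$ has at least $c_0q^\delta$ elliptic elements whenever $q\ge2|\Phi|$.
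\item[(ii)] For every non-archimedean local field $K$, $\g^*(K)$ has an elliptic element.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting $\T$ by a Coxeter element gives an anisotropic maximal torus $\bS$ of $\G$ over $\F_q$. For $q\ge2|\Phi|$, at least $q^r/2$ elements of $\s^*(\F_q)$ are regular. All their $\G(\F_q)$-conjugates are elliptic. If $g\omega=g'\omega'$ with $\omega$ and $\omega'$ regular, then $g^{-1}g'$ normalizes $\bS$, by Lemma \ref{regular}. The normalizer has at most $|W|(q+1)^r$ rational points. So there are at least
$$\frac{|\G(\F_q)|\,q^r}{2|W|(q+1)^r}$$
elliptic elements. Since $|\G(\F_q)|\ge2^{-r}q^\delta$, this gives (i).

For (ii), let $\F_q$ be the residue field of $K$. The scheme of maximal tori is smooth, so $\bS$ lifts to a maximal torus over the ring of integers of $K$. Its generic fiber is unramified, with the same action of Frobenius on characters, and is therefore anisotropic. As $K$ is infinite, regular elements exist, and Lemma \ref{regular} applies.
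\end{proof}

\section{The local factors: a family of representations}

Let $K$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\pi$, and residue field $\F_q$ of characteristic $p$. In this section the coefficient field $E$ is algebraically closed of characteristic different from $p$. Put $U=\G(\cO)$, and let $U_j$ be the kernel of reduction modulo $\pi^j$.

For $k\ge1$ there is a standard $U$-equivariant isomorphism $U_k/U_{2k}\cong\g(\cO/\pi^k)$, which sends $x_\alpha(\pi^kt)$ to $tX_\alpha$. Fix a character $\chi\colon K\to E^\times$ that is trivial on $\cO$ but not on $\pi^{-1}\cO$. The characters of $U_k/U_{2k}$ are then parametrized bijectively by $\omega\in\g^*(\cO/\pi^k)$, through $\psi_\omega(X)=\chi(\pi^{-k}\omega(X))$. In particular,
\begin{equation}\label{psi}
\psi_\omega\bigl(u\,x_\alpha(\pi^kt)\,u^{-1}\bigr)=\chi\bigl(\pi^{-k}t\,\omega(\Ad(u)X_\alpha)\bigr)\qquad(u\in U,\ t\in\cO).
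\end{equation}

Let $\Phi_i$ be the set of positive roots in which $\alpha_i$ has non-zero coefficient. The $X_\alpha$ with $\alpha\in\Phi_i$ span $\mathfrak u_P$ for a standard maximal parabolic $P$.

\begin{definition}
Let $1\le m\le k$. We call $\omega\in\g^*(\cO/\pi^k)$ \emph{$m$-good} if for every $u\in U$ and every $i$ there is $\alpha\in\Phi_i$ with $\omega(\Ad(u)X_\alpha)\not\equiv0\pmod{\pi^m}$.
\end{definition}

A functional whose reduction modulo $\pi$ is elliptic is $1$-good.

Let $C_m$ be the union of the double cosets $U\nu(\pi)^{-1}U$, where $\nu$ runs over the finitely many cocharacters of $\T$ with $0\le\langle\alpha_i,\nu\rangle<m$ for all $i$. Thus $C_m$ is compact and $C_1=U$.

\begin{lemma}\label{intertwine}
Let $\omega$ be $m$-good and let $g\in\G(K)$. If $\psi_\omega$ is trivial on $U_k\cap gU_{2k}g^{-1}$, then $g\in C_m$.
\end{lemma}

\begin{proof}
By the Cartan decomposition, $g=u\nu(\pi)^{-1}u'$ with $u,u'\in U$ and $\nu$ dominant. Suppose that $\langle\alpha_i,\nu\rangle\ge m$ for some $i$. Then $\langle\alpha,\nu\rangle\ge m$ for all $\alpha\in\Phi_i$. So $gU_{2k}g^{-1}$ contains the elements
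$$u\,x_\alpha(\pi^{2k-m}t)\,u^{-1}\qquad(\alpha\in\Phi_i,\ t\in\cO).$$
They lie in $U_k$ because $m\le k$. By (\ref{psi}), the triviality of $\psi_\omega$ on them means that $\omega(\Ad(u)X_\alpha)\equiv0\pmod{\pi^m}$ for all $\alpha\in\Phi_i$. This contradicts the hypothesis.
\end{proof}

\begin{definition}
An \emph{admissible pair} $(\lambda,k)$ consists of a homomorphism $\lambda\colon\Z\Phi\to\Z$ and an integer $k\ge1$ such that $|\lambda(\alpha)|\le2k$ for all $\alpha\in\Phi$. Its \emph{invariants} are
\begin{equation}\label{ab}
a=\sum_{\lambda(\alpha)>0}\min\bigl(\lambda(\alpha),\,2k-\lambda(\alpha)\bigr),\qquad
b=k\delta+\sum_{\alpha\in\Phi}(\lambda(\alpha)-k)_+ .
\end{equation}
\end{definition}

\begin{proposition}\label{count}
Let $(\lambda,k)$ be admissible, let $1\le m\le k$, and suppose that at least $\theta q^{k\delta}$ elements of $\g^*(\cO/\pi^k)$ are $m$-good. Then
$$\hat R_{q^b}(U,E)\ge\theta q^a/A,$$
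where $A$ depends only on $\Phi$, $K$ and $m$. If $m=1$, one can take $A=1$.
\end{proposition}

\begin{proof}
Set
$$e=\sum_{\alpha\in\Phi}(\lambda(\alpha)-k)_+,\qquad f=\sum_{\alpha\in\Phi}\lambda(\alpha)_+ .$$
Then $a=f-2e$ and $b=k\delta+e$.

Let $h$ be the automorphism of $\G(K)$ given by conjugation by the element $\lambda(\pi)$ of the adjoint torus. It fixes $\T(K)$ and sends $x_\alpha(t)$ to $x_\alpha(\pi^{\lambda(\alpha)}t)$. It has determinant $1$ on $\g(K)$, so it preserves Haar measure. Put
$$V=h(U),\qquad Q=U\cap V,\qquad M=U_k\cap V.$$
Since $V\cong U$, we may count representations of $V$.

\medskip\noindent\emph{Step 1: indices.}
The big cell of $\G$ consists of the products
$$\prod_{\alpha<0}x_\alpha(t_\alpha)\cdot t\cdot\prod_{\alpha>0}x_\alpha(t_\alpha),\qquad t\in\T.$$
It is the open subscheme where a certain regular function on $\G$ is invertible, and the value of this function on such a product is a character of $t$. Hence a $K$-point of the big cell with $t\in\T(\cO)$ lies in $U$ if and only if all $t_\alpha\in\cO$. It therefore lies in $V$ if and only if $t_\alpha\in\pi^{\lambda(\alpha)}\cO$ for all $\alpha$.

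For $j\ge1$, the group $U_j$ consists of the products with $t\equiv1$ and all $t_\alpha\equiv0\pmod{\pi^j}$. By admissibility, we get
$$U_{2k}\subset M,\qquad[U_k:M]=q^e.$$
As $U$ and $V$ have the same measure and $|\G(\F_q)|\le q^\delta$,
\begin{equation}\label{indexM}
[V:M]=[U:M]\le q^{k\delta+e}=q^b .
\end{equation}
Let $\mathbf N$ be the unipotent subgroup scheme with roots $\{\alpha:\lambda(\alpha)>0\}$. Then $\mathbf N(\cO)\cap V=h(\mathbf N(\cO))$ has index $q^f$ in $\mathbf N(\cO)$. So $[U:Q]\ge q^f$, and
\begin{equation}\label{indexQ}
[Q:M]\le q^{b-f}.
\end{equation}

\medskip\noindent\emph{Step 2: intertwining.}
For each $m$-good $\omega$, choose an irreducible quotient $\sigma(\omega)$ of $\Ind_M^V\psi_\omega$. Its dimension is at most $q^b$, by (\ref{indexM}). The pro-$p$ group $M$ acts semisimply on $\sigma(\omega)$, so by Frobenius reciprocity $\sigma(\omega)$ also embeds in $\Ind_M^V\psi_\omega$.

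Fix $\omega$, and let $\omega'$ be $m$-good with $\sigma(\omega')\cong\sigma(\omega)$. There is then a non-zero map between the two induced representations. Mackey's formula provides $v\in V$ such that
\begin{equation}\label{mackey}
\psi_{\omega'}(x)=\psi_\omega(v^{-1}xv)\qquad\text{for all }x\in M\cap vMv^{-1}.
\end{equation}
Since $vU_{2k}v^{-1}\subset vMv^{-1}\subset V$, the group $U_k\cap vU_{2k}v^{-1}$ lies in $M\cap vMv^{-1}$. The right side of (\ref{mackey}) is trivial on it. Lemma \ref{intertwine}, applied to $\omega'$, now gives $v\in C_m$.

\medskip\noindent\emph{Step 3: counting.}
Let $A_1$ be the number of cosets $gU$ in $C_m$. Each $V\cap gU$ is either empty or a coset of $Q$. By (\ref{indexQ}), there are thus at most $A_1q^{b-f}$ possibilities for $vM$. This coset determines both the subgroup and the right side in (\ref{mackey}).

Let $j$ be the largest value of $\langle\alpha,\nu\rangle$, for $\alpha\in\Phi$ and $\nu$ as in the definition of $C_m$. Then $vU_kv^{-1}\supset U_{k+j}$. Since $M\cap vMv^{-1}=M\cap vU_kv^{-1}$, we get
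$$[U_k:M\cap vMv^{-1}]\le q^{e+j\delta}.$$
So for a given $vM$, at most $q^{e+j\delta}$ functionals $\omega'$ satisfy (\ref{mackey}).

Put $A=A_1q^{j\delta}$; for $m=1$ we have $A_1=1$ and $j=0$. We have shown that every fiber of $\omega\mapsto\sigma(\omega)$ has at most $Aq^{b-f+e}$ elements. The image therefore has at least
$$\theta q^{k\delta-b+f-e}/A=\theta q^{f-2e}/A=\theta q^a/A$$
elements.
\end{proof}

\begin{corollary}\label{two}
Let $(\lambda,k)$ be an admissible pair with invariants $a$ and $b$.
\begin{enumerate}
\item[(i)] If $q\ge2|\Phi|$, then $\hat R_{q^b}(U,E)\ge c_0q^a$, where $c_0>0$ depends only on $\Phi$.
\item[(ii)] For every $K$, we have $\rho(U)\ge a/b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the case $m=1$ of Proposition \ref{count}, together with Lemma \ref{exist}(i).

For (ii), scale an elliptic element of $\g^*(K)$ to obtain $\omega_0\in\g^*(\cO)$. The function
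$$u\longmapsto\min_i\ \max_{\alpha\in\Phi_i}\ |\omega_0(\Ad(u)X_\alpha)|$$
is continuous and positive on the compact group $U$. So there is $m$ such that every functional congruent to $\omega_0$ modulo $\pi^m$ is $m$-good. For every integer $t\ge m$, the pair $(t\lambda,tk)$ is admissible, with invariants $ta$ and $tb$. Proposition \ref{count} gives $R_{q^{tb}}(U)\ge q^{ta-m\delta}/A$, with $A$ independent of $t$. Now let $t\to\infty$.
\end{proof}

\section{The local factors: choosing the pair}

\begin{proposition}\label{choice}
Every $\Phi$ has an admissible pair whose invariants satisfy
$$\frac ab\ge\frac9{37},\qquad\frac{a+1}b\ge\frac{401}{1640}.$$
The pair can be chosen with $(a+1)/b\ge\frac14$, unless $\Phi$ is $E_8$, $B_\ell$ with $\ell\ge13$, or $D_\ell$ with $\ell\ge14$.
\end{proposition}

\begin{proof}
When $k=1$, formula (\ref{ab}) says that $a$ is the number of roots with $\lambda(\alpha)=1$, and that $b-\delta$ is the number with $\lambda(\alpha)=2$. Write $\varpi_i^\vee$ for the coefficient of $\alpha_i$. Taking $k=1$, we obtain the following table.
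$$
\begin{array}{c|c|c|c|c}
\Phi&\lambda&\delta&a&b\\ \hline
A_{\ell-1}\ (\ell\ge2)&\varpi^\vee_{\lfloor \ell/2\rfloor}&\ell^2-1&\lfloor \ell^2/4\rfloor&\ell^2-1\\
C_\ell\ (\ell\ge2)&\varpi^\vee_\ell&\ell(2\ell+1)&\ell(\ell+1)/2&\ell(2\ell+1)\\
B_3&\varpi^\vee_2&21&6&22\\
G_2&\varpi^\vee_2&14&4&15\\
F_4&\varpi^\vee_1&52&14&53\\
E_6&\varpi^\vee_2&78&20&79\\
E_7&\varpi^\vee_2&133&35&140\\
E_8&\varpi^\vee_1&248&64&262
\end{array}
$$
In every row but the last, $a/b\ge\frac14$. In the last row,
$$\frac ab=\frac{32}{131}>\frac9{37},\qquad\frac{a+1}b=\frac{65}{262}>\frac{401}{1640}.$$

It remains to treat $\mathrm{Spin}_N$ for $N\ge8$. Here $\delta=N(N-1)/2$. With $\ell=\lfloor N/2\rfloor$, the roots are $\pm e_i\pm e_{i'}$ for $1\le i<i'\le\ell$, together with $\pm e_i$ if $N$ is odd. We distinguish three cases.

\medskip\noindent(a) \emph{$8\le N\le39$.}
Write $N=4j+t$ with $0\le t\le3$, so that $2\le j\le9$. Take $k=1$, with $\lambda(e_i)=1$ for $i\le j$ and $\lambda(e_i)=0$ for $i>j$. Then
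$$a=j(N-2j),\qquad b=\delta+\binom j2=4a+\varepsilon,\qquad\text{where }\ \varepsilon=\frac{j^2-5j+t^2-t}2 .$$
We have
$$37a-9b=a-9\varepsilon=\frac{5j(9-j)+t(2j-9t+9)}2\ge\frac{(5j-6)(9-j)}2\ge0 .$$
Using $a\ge9\varepsilon$ and $\varepsilon\le21$, we also get
$$1640(a+1)-401b=36a+1640-401\varepsilon\ge1640-77\varepsilon>0 .$$
If $N\le26$, then $\varepsilon\le4$, and so $4(a+1)\ge b$.

\medskip\noindent(b) \emph{$N=2\ell$ with $\ell\ge20$.}
Take $k=1$ and $\lambda(e_i)=\frac12$ for all $i$; this is integral on the roots. Then $a=\ell(\ell-1)/2$ and $b=\ell(2\ell-1)$, whence
$$\frac ab=\frac{\ell-1}{4\ell-2}\ge\frac{19}{78}>\frac9{37},\qquad
\frac{a+1}b=\frac14-\frac{\ell-4}{4\ell(2\ell-1)}\ge\frac{191}{780}>\frac{401}{1640}.$$

\medskip\noindent(c) \emph{$N=2\ell+1$ with $\ell\ge20$.}
Take $k=2$ and $\lambda(e_i)=1$ for all $i$. There are $\binom\ell2$ roots with $\lambda(\alpha)=2$ and $\ell$ roots with $\lambda(\alpha)=1$. So $a=\ell^2$ and $b=2\ell(2\ell+1)$, whence
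$$\frac ab=\frac\ell{4\ell+2}\ge\frac{10}{41}>\frac9{37},\qquad
\frac{a+1}b=\frac14-\frac{\ell-2}{4\ell(2\ell+1)}\ge\frac{401}{1640}.$$
In (b) and (c) we have used that the displayed functions of $\ell$ increase for $\ell\ge20$.
\end{proof}

The next lemma is \cite[Lemma 2.2]{LM} in the complex case. We include a proof that works over any $E$.

\begin{lemma}\label{index}
If $\Delta$ has finite index $m$ in $\Gamma$ (and is open, if $\Gamma$ is profinite), then
$$\hat R_n(\Delta,E)\le m\hat R_{mn}(\Gamma,E),\qquad\hat R_n(\Gamma,E)\le m\hat R_n(\Delta,E).$$
\end{lemma}

\begin{proof}
Call irreducible representations $\tau$ of $\Delta$ and $\sigma$ of $\Gamma$ related if $\tau$ embeds in $\sigma|_\Delta$, or equivalently if $\sigma$ is a quotient of $\Ind\tau$. Every $\tau$ is related to some $\sigma$, and conversely. If they are related, one has finite image exactly when the other does, and $\dim\tau\le\dim\sigma\le m\dim\tau$. Counting composition factors of $\sigma|_\Delta$ and of $\Ind\tau$ shows that each representation is related to at most $m$ others.
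\end{proof}

\begin{theorem}\label{local}
Let $K$ be a non-archimedean local field and $U$ a compact open subgroup of $\G(K)$. Then $\rho(U)\ge\frac9{37}$. In type $E_8$, $\rho(U)\ge\frac{32}{131}$.
\end{theorem}

\begin{proof}
By Lemma \ref{index} we may take $U=\G(\cO)$. Apply Corollary \ref{two}(ii) to the pairs chosen above.
\end{proof}

\section{Applications to linear groups}

Besides the Chebotarev density theorem, we use two published results. In both of them, $\Gamma$ is finitely generated and the characteristic is arbitrary.

\medskip\noindent\emph{Specialization} \cite[Theorem 4.1]{LL2}. Suppose that the Zariski closure of $\Gamma\subset\GL_d(F)$ is connected and absolutely simple. Then there are a global field $L$ of the same characteristic as $F$ and a homomorphism $\Gamma\to\GL_d(L)$ such that the Zariski closure of the image is isomorphic to that of $\Gamma$ over a common algebraically closed field.

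\medskip\noindent\emph{Strong approximation} \cite[Theorem 0.2 and the reduction to minimal triples preceding it]{Pi}. Let $\Gamma\subset\bH(L)$ be Zariski dense, where $\bH$ is a connected, absolutely simple, adjoint group over a global field $L$. After replacing $L$ by a global subfield, $\bH$ by a geometrically isogenous adjoint group over that subfield, and $\Gamma$ by an isomorphic subgroup of its rational points, the following holds. Let $\tilde\bH$ be the simply connected cover, and let $\Gamma'\subset\tilde\bH(L)$ be generated by the image of $\Gamma\times\Gamma$ under the commutator morphism $\bH\times\bH\to\tilde\bH$. Then, for some finite set $S$ of places, the closure of $\Gamma'$ in $\tilde\bH(\mathbb A_L^S)$ is open. Here $\mathbb A_L^S$ denotes the adeles away from $S$.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group admitting a homomorphism $\varphi\colon\Gamma\to\GL_d(F)$ with infinite image, where $F$ is any field. For every algebraically closed field $E$ there is $c>0$ such that
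$$\hat R_n(\Gamma,E)\ge c\,\frac{n^{401/1640}}{\log n}\qquad(n\ge2).$$
\end{theorem}

\begin{proof}
It is enough to treat large $n$. A bound of this form passes from a quotient of $\Gamma$ to $\Gamma$, and by Lemma \ref{index} it passes between commensurable groups.

If a finite index subgroup of $\Gamma$ maps onto $\Z$, then that subgroup has infinitely many characters of finite order, and $\hat R_n(\Gamma,E)=\infty$ for large $n$. We may therefore assume that all finite index subgroups have finite abelianization. Then $\varphi(\Gamma)$ is not virtually solvable. So the identity component of its Zariski closure has a simple adjoint quotient over $\bar F$. Replacing $\Gamma$ by the image of a finite index subgroup, we may assume that $\Gamma$ is Zariski dense in this quotient.

Now apply specialization and strong approximation, obtaining $L$, $\tilde\bH$, $\Gamma'$ and $S$. The group $\Gamma'$ maps with finite kernel onto $[\Gamma,\Gamma]$, which has finite index in $\Gamma$. So $\Gamma'$ is finitely generated and linear, hence residually finite. Some finite index subgroup $\Delta$ of $\Gamma'$ is therefore isomorphic to a finite index subgroup of $\Gamma$, and it suffices to prove the bound for $\Delta$.

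The closure of $\Delta$ in $\tilde\bH(\mathbb A_L^S)$ is still open, and $\Delta$ is finitely generated. After enlarging $S$ and choosing an integral model, we obtain a homomorphism
\begin{equation}\label{dense}
\Delta\longrightarrow\prod_{v\notin S}\tilde\bH(\cO_v)
\end{equation}
with dense image. Consequently, the non-trivial irreducible representations of the individual factors give pairwise non-isomorphic irreducible representations of $\Delta$, all with finite image.

Let $\Phi$ be the root system of $\tilde\bH$, and let $L'/L$ be a finite Galois extension splitting $\tilde\bH$. Let $\Sigma$ be the set of finite places outside $S$ that split completely in $L'$, and let $q_v$ be the order of the residue field at $v$. An isomorphism $\tilde\bH\cong\G$ over $L'$ is integral at almost all places. Discarding finitely many places, we may thus assume that $\tilde\bH(\cO_v)\cong\G(\cO_v)$ and $q_v\ge2|\Phi|$ for all $v\in\Sigma$.

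Suppose first that $E$ and $L$ have the same characteristic $p>0$. For $v\in\Sigma$, the image of $\G(\F_{q_v})$ in its adjoint representation over $E$ is not a $p$-group. So this representation has a non-trivial composition factor. Since $\Sigma$ is infinite, $\hat R_\delta(\Delta,E)=\infty$.

In all other cases we may assume that no $v\in\Sigma$ has residue characteristic equal to the characteristic of $E$. By the Chebotarev density theorem, there are $c_1>0$ and $B>1$ such that
\begin{equation}\label{cheb}
\#\{v\in\Sigma:\ x/B\le q_v\le x\}\ge c_1\frac x{\log x}
\end{equation}
for all large $x$. (For number fields take $B=2$. For function fields take for $B$ the order of the constant field of $L'$, and use the places for which $q_v$ is the largest power of $B$ not exceeding $x$.)

Choose an admissible pair as in Proposition \ref{choice}; in particular $a\ge1$. Put $x=n^{1/b}$. By Corollary \ref{two}(i), each place counted in (\ref{cheb}) contributes at least $c_0(x/B)^a-1$ non-trivial irreducible representations of dimension at most $q_v^b\le n$. The constant $c_0$ does not depend on $v$. Hence, for some $c>0$ and all large $n$,
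\begin{equation}\label{final}
\hat R_n(\Delta,E)\ge c_1\frac x{\log x}\Bigl(c_0(x/B)^a-1\Bigr)\ge c\,\frac{n^{(a+1)/b}}{\log n}.
\end{equation}
Since $(a+1)/b\ge\frac{401}{1640}$, the theorem follows.
\end{proof}

\begin{theorem}\label{quarter}
In Theorem \ref{main}, suppose that the identity component of the Zariski closure of $\varphi(\Gamma)$ has, over $\bar F$, a simple quotient whose root system is none of
$$E_8,\qquad B_\ell\ (\ell\ge13),\qquad D_\ell\ (\ell\ge14),\qquad C_\ell\ (\ell\ge 13,\ \mathrm{char}\,F=2).$$
Then there is $c>0$ such that $\hat R_n(\Gamma,E)\ge c\,n^{1/4}/\log n$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Run the preceding proof with the adjoint form of this quotient. Specialization preserves the root system. The isogeny in Pink's theorem can change its type only by exchanging $B_\ell$ and $C_\ell$ in characteristic $2$. So Proposition \ref{choice} allows us to take $(a+1)/b\ge\frac14$ in (\ref{final}).
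\end{proof}

\section{Remarks and suggestions for further research}

The exponents in cases (b) and (c) of Proposition \ref{choice} tend to $\frac14$. Hence, for each $\epsilon>0$, only finitely many simple types can occur in the Zariski closure of a finitely generated linear group with $\rho(\Gamma)\le\frac14-\epsilon$. The statement one would most like to have is the following, and we have neither proved nor disproved it.

\begin{problem}\label{P1}
Is $\rho(\Gamma)\ge\frac14$ for every infinite finitely generated linear group $\Gamma$?
\end{problem}

We suspect that it is false. Our exponents for orthogonal groups approach $\frac14$ from below, and the reason seems to be intrinsic. The nilradical of the Siegel parabolic has slightly more than a quarter of the dimension of $\mathfrak{sp}_{2\ell}$, but slightly less than a quarter of the dimension of $\mathfrak{so}_{2\ell}$. Summing over the places adds only $O(\ell^{-2})$ to the exponent, while the deficit is of order $\ell^{-1}$. This is only a heuristic. A disproof needs an upper bound, and none is proved in this paper.

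\begin{problem}
Let $K$ have characteristic zero and let $h$ be the Coxeter number of $\Phi$. Is $\rho(\G(\cO))$ the larger of $2/h$ and the supremum of $a/b$ over all admissible pairs?
\end{problem}

Both quantities are lower bounds, by \cite[Proposition 6.6]{LL} and Corollary \ref{two}. The corresponding global question is most interesting in the case that dictates our constant.

\begin{problem}
For the split group $\mathrm{Spin}_{41}$, is $\rho(\mathrm{Spin}_{41}(\Z))=\frac{401}{1640}$?
\end{problem}

An affirmative answer would show that the exponent in Theorem \ref{main} is the greatest lower bound sought in \cite[\S11]{LL}, and would settle Problem \ref{P1} in the negative.

\end{document}
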